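\documentclass[leqno,12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Sp}{{\rm Spec\,}}
\newcommand{\PP}{{\rm Proj\,}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}_m}
\newcommand{\Chi}{\mathcal{X}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cone}{{\rm cone}}

\title{\uppercase{Toric Hilbert schemes in codimension two}}
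\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\X$ be a normal affine toric variety, and let $T$ be a subtorus of its big torus that defines a positive grading. When $\X$ is an affine space and $T$ has codimension two, the toric Hilbert scheme is known to be smooth and irreducible. We prove that it satisfies Murphy's law once $\X$ is allowed to have abelian quotient singularities. In codimension two it can then have any binomial singularity, arbitrarily many connected components, and a connected component with any finitely presented fundamental group. Arbitrarily many connected components occur even for normal toric threefolds. The codimension is the smallest possible: in codimension one the toric Hilbert scheme is always a projective line.
\end{abstract}

\section{Introduction}

Let $\X$ be an affine toric variety with big torus $\T$, and let $T\subset\T$ be a subtorus. The toric Hilbert scheme $H_{\X,T}$ is the moduli space of $T$-stable closed subschemes of $\X$ with the Hilbert function of a general $T$-orbit closure \cite{PS, HS, Ch}. These orbit closures are dense in one irreducible component, the main component $H_0$. It is a toric variety under $\T/T$, and Chuvashova \cite[Theorem 4.5]{Ch} computed its fan; see also \cite{CP}. Our subject is the rest of $H_{\X,T}$. We ask how far it can be from $H_0$ when the {\it codimension} $\dim\T/T$ is small. Throughout, $\X$ is normal and the grading of $k[\X]$ by the characters of $T$ is positive.

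For $\X=\A^n$ the question goes back to Arnold \cite{Ar}. His work and that of Korkina, Post and Roelofs \cite{KPR} show that $H_{\A^3,\G}$ is irreducible. Gasharov, Peeva and Stillman \cite{GP, PS} proved that $H_{\A^n,T}$ is smooth and irreducible whenever the codimension is two, and Maclagan and Thomas \cite{MT2} extended this to gradings by groups with torsion. In codimension three $H_{\A^n,T}$ can be reducible \cite[Theorem 10.4]{St}. Santos \cite{Sa} found disconnected examples, the smaller of them in codimension $20$. The polyhedral counterpart of the question is the generalized Baues problem. In codimension at most two it has a positive answer for projections of arbitrary polytopes, by a theorem of Rambau and Ziegler \cite{RZ}. One might therefore expect $H_{\X,T}$ to be at least connected in codimension two for every normal $\X$.

We show that the opposite is true. Call a closed subscheme of a product of projective lines {\it trilinear} if it is given by equations $z_1z_2z_3=1$ (Definition \ref{tri}). Our main result is that, for every trilinear scheme $Y$, the product $Y\times\Pr^1$ is an open and closed subscheme of a toric Hilbert scheme of codimension two (Theorem \ref{main}). The variety $\X$ in this theorem is the quotient of an affine space by a finite diagonal group. It follows that every singularity type which occurs on any toric Hilbert scheme occurs in codimension two. It also follows that the number of connected components is unbounded, and that their fundamental groups are arbitrary (Corollary \ref{murphy}). This is a form of Murphy's law in the sense of Vakil \cite{Va}, within the class of binomial singularities. In codimension one, by contrast, $H_{\X,T}=H_0\simeq\Pr^1$ for all normal $\X$ (Theorem \ref{one}).

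The proof uses a toric divisor of $\X$ whose monoid of weights misses certain weights of $\X$. In these missing degrees an ideal can be chosen independently of its other graded pieces. The relations among the choices are prescribed by congruences on the character lattice. We also use a finite system of choices none of which can be changed alone. The counterexamples in \cite{RZ, Sa} rest on rigidity of this kind.

In the last section we construct normal toric threefolds for which $H_{\X,\G}$ has arbitrarily many connected components (Theorem \ref{three}), and we deduce that the toric Chow morphism can have disconnected fibers. We do not settle the connectedness of $H_{\A^n,T}$ in codimension three, which is the first case left open in \cite{MT1}.

\section{Terminology and notation}

All schemes are over an algebraically closed field $k$ of arbitrary characteristic. Our notation follows \cite{Ch}. The character lattice of a torus $T$ is $\Chi(T)$. We write $k[\X]=k[\Omega]=\bigoplus_{\nu\in\Omega}kt^\nu$, where $\Omega=\cone(\Omega)\cap\Chi(\T)$. The restriction of characters is $\pi:\Chi(\T)\to\Chi(T)$, and $\Sigma=\pi(\Omega)$. We call $\pi(\nu)$ the {\it degree} of $\nu$, and $\pi^{-1}(\chi)\cap\Omega$ the {\it fiber} of $\chi$. We say that $\nu$ {\it divides} $\nu'$ if $\nu'-\nu\in\Omega$. The grading is {\it positive} if the fiber of $0$ is $\{0\}$ and $\cone(\Sigma)$ is strictly convex.

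The variety $\X$ is {\it simplicial} if $\cone(\Omega)$ is a simplicial cone. Then $\X=\A^n/G$ for a finite diagonalizable group scheme $G$. In characteristic zero $G$ is a finite abelian group.

\section{Background and the case of codimension one}

For a $k$-algebra $R$, an $R$-point of $H_{\X,T}$ is a graded quotient algebra $E=\bigoplus_{\chi\in\Sigma}E_\chi$ of $R\otimes k[\Omega]$ in which every $E_\chi$ is an invertible $R$-module. The scheme $H_{\X,T}$ is projective (\cite[Corollary 1.2]{HS}, \cite[Lemma 3.3]{Ch}). The torus $\T$ acts on it, and the fixed points are the quotients by monomial ideals. At a general point of $H_0$ no monomial vanishes.

We keep the symbol $t^\nu$ for the image of a monomial in $E$, and we call $t^\nu$ a {\it generator} if it is a basis of $E_{\pi(\nu)}$. For a local ring $R$, this means that $t^\nu$ is nonzero over the residue field.

Suppose in the rest of this section that $\ker\pi=\Z v$. Every fiber is then a string $\nu,\nu+v,\dots,\nu+rv$. We call $\nu$ its {\it lowest} and $\nu+rv$ its {\it highest} element.

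\begin{theorem}\label{one}
If $\dim\T/T=1$, then $H_{\X,T}=H_0\simeq\Pr^1$. On one of the two standard charts all lowest monomials are generators, and on the other all highest monomials are generators.
\end{theorem}

\begin{proof}
For a facet $F$ of $\cone(\Omega)$, let $\ell_F\geq0$ be the corresponding inequality. Call $F$ {\it lower} if $\ell_F(v)>0$ and {\it upper} if $\ell_F(v)<0$. An element $\nu\in\Omega$ is lowest if and only if $\ell_F(\nu)<\ell_F(v)$ for some lower facet $F$.

(1) Let $U^-$ be the locus where all lowest monomials are generators. The monomials that are not lowest span an ideal. It suffices to impose the condition in the degrees of finitely many monomials generating this ideal, since then each monomial that is not lowest is a scalar multiple of a lower one. So $U^-$ is open. We claim that $U^-\simeq\A^1$.

Let $E$ be an $R$-point of $U^-$. If $f\in\Omega$ lies on a lower facet and $f+v\in\Omega$, write $t^{f+v}=\lambda_ft^f$. For two such elements $f,f'$ on the same facet,
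$$\lambda_ft^{f+f'}=t^{f+f'+v}=\lambda_{f'}t^{f+f'},$$
so $\lambda_f=\lambda_{f'}$. The images of the lower facets cover the interior of $\cone(\Sigma)$, which is connected. If two of these images meet in the interior, then the two facets contain a common element $f$ as above. Hence all $\lambda_f$ have the same value $\lambda$.

Now let $\ell_F(\nu)<\ell_F(v)$ and $t^{\nu+jv}=ct^\nu$. Take $f\in F$ as above and multiply by $t^{jf}$. Since $\nu+jf$ is lowest, we get $c=\lambda^j$. Conversely, for any $\lambda\in R$ the elements $t^{\nu+jv}-\lambda^jt^\nu$ with $\nu$ lowest span an ideal. This proves the claim.

In the same way the highest monomials give an open subscheme $U^+\simeq\A^1$. The union $U^-\cup U^+$ is $\Pr^1$. It is open and $\T$-stable and $H_{\X,T}$ is projective, so it remains to show that it contains all fixed points.

(2) Let $E$ be a fixed point. The set $B=\{\nu\in\Omega\ ;\ t^\nu\neq0\}$ has one element in each fiber and is closed under taking divisors. Call a face {\it standard} if all its lattice points are in $B$. For $0\neq\chi\in\Sigma$ the algebra $\bigoplus_{j\geq0}E_{j\chi}$ is finitely generated and infinite-dimensional. So it contains a non-nilpotent monomial $t^f\neq1$, and the smallest face containing $f$ is standard. Thus the images of the standard faces cover $\cone(\Sigma)$.

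Two rational points of standard faces with the same image are equal. It follows that the images of the standard lower and upper facets already cover $\cone(\Sigma)$, and that the images of a standard lower and a standard upper facet do not meet in the interior. By connectedness, after replacing $v$ by $-v$ if necessary, all lower facets are standard.

Let $\nu\in\Omega$ satisfy $\ell_F(\nu)<\ell_F(v)$, and let $f$ be a lattice point in the relative interior of $F$. The module $\bigoplus_{j\geq0}E_{\pi(\nu+jf)}$ is infinite-dimensional and finitely generated over $\bigoplus_{j\geq0}E_{j\pi(f)}=k[t^f]$. Hence there is an integer $i$ such that $\nu+iv+jf\in B$ for all large $j$. Applying $\ell_F$ gives $i\geq0$. Choose $j_0$ with $j_0f+v\in\Omega$. This element is not in $B$, because $j_0f\in B$. If $i>0$, it divides $\nu+iv+jf$ for large $j$, which is impossible. So $i=0$ and $\nu\in B$. Therefore $E\in U^-$.
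\end{proof}

\section{Trilinear schemes}

We write a point of $\Pr^1$ as $z=(\alpha:\beta)$, with $0=(0:1)$ and $\infty=(1:0)$. The notation $z_1z_2z_3=1$ stands for the equation $\alpha_1\alpha_2\alpha_3=\beta_1\beta_2\beta_3$.

\begin{definition}\label{tri}
Let $V=V_1\sqcup V_2\sqcup V_3$ be a finite set. The coordinates of $(\Pr^1)^V$ indexed by $V_j$ are said to have {\it color} $j$. A {\it trilinear scheme} is a closed subscheme of $(\Pr^1)^V$ defined by equations $z_1z_2z_3=1$, where each $z_j$ is a coordinate of color $j$ or one of the constants $0,\infty$.
\end{definition}

\begin{example}\label{core}
Take two coordinates $z_j^0,z_j^\infty$ of each color $j$. Impose the six equations in which the three upper indices are not all equal, and denote the resulting scheme by $Y_*$. Consider the point $y_*$ where $z_j^0=0$ and $z_j^\infty=\infty$ for all $j$. Near it we write $z_j^0=(\alpha_j:1)$ and $z_j^\infty=(1:\beta_j)$. The equations become
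$$\alpha_i=\beta_j\beta_l,\qquad \beta_i=\alpha_j\alpha_l\qquad(\{i,j,l\}=\{1,2,3\}).$$
The maximal ideal of the local ring at $y_*$ equals its square, so $y_*$ is a reduced isolated point. As $Y_*$ also contains $(1,\dots,1)$, it is disconnected.
\end{example}

\begin{lemma}\label{pezzo}
The subscheme of $\Pr^2\times(\Pr^1)^3$ given by
$$\xi_2\beta_1=\xi_3\alpha_1,\qquad \xi_3\beta_2=\xi_1\alpha_2,\qquad \xi_1\beta_3=\xi_2\alpha_3$$
projects isomorphically onto the hypersurface $z_1z_2z_3=1$.
\end{lemma}

\begin{proof}
The matrix of this linear system in $\xi$ has rank at least two at every point, and its determinant is $\pm(\alpha_1\alpha_2\alpha_3-\beta_1\beta_2\beta_3)$.
\end{proof}

By a {\it binomial scheme} we mean a closed subscheme of an affine space defined by monomials and differences of two monomials. The first part of the next proposition uses the reduction to elementary equations familiar from Mn\"ev's theorem \cite{Mn}. The second part uses Smale's theorem \cite{Sm} in the following form. A surjective morphism of complex projective schemes, with connected target and with connected and simply connected fibers, has connected source and induces an isomorphism of fundamental groups.

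\begin{proposition}\label{univ}
$(1)$ For every binomial scheme $Z$, the product $Z\times\G^2$ is an open subscheme of a trilinear scheme.

$(2)$ If $k=\mathbb C$, every finitely presented group is the fundamental group of a connected trilinear scheme.
\end{proposition}

\begin{proof}
(1) After adding variables for partial products, we may define $Z$ by $\zeta_0=1$ and equations of the forms $\zeta_i\zeta_j=\zeta_l\zeta_m$ and $\zeta_i\zeta_j=0$. Take coordinates $x_i$ of color $1$ and $y_i$ of color $2$, and work on the open set where they are finite. The relation $x_iy_j=0$ is the equation $x_i\,y_j\,\infty=1$. The relation $x_iy_j=x_ly_m$ is equivalent to the two equations $x_iy_jz=1$ and $x_ly_mz=1$ with a new coordinate $z$ of color $3$, which they determine. Impose these relations for all the equations of $Z$, together with $x_iy_0=x_0y_i$ for all $i$. On the open set $x_0y_0\neq0$ we obtain $Z\times\G^2$, with $\zeta_i=x_i/x_0=y_i/y_0$.

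(2) Let $K$ be a finite connected simplicial complex on $\{1,\dots,n\}$ with the given fundamental group. Let $Y_K\subset(\Pr^1)^n$ consist of the points $y$ such that $\{i\ ;\ y_i\neq0\}\in K$ and some $y_i$ equals $\infty$. Decompose $\Pr^1(\mathbb C)$ into the cells $0$, $\infty$, $(0,\infty)$ and one $2$-cell. Then $Y_K$ is a subcomplex of the product, and $Y_K\cap[0,\infty]^n$ is homeomorphic to $K$. The other cells of $Y_K$ have dimension at least two, and those of dimension two are attached along null-homotopic loops. So $\pi_1(Y_K)\simeq\pi_1(K)$.

Give the $y_i$ color $2$. To express that one of $y_1,\dots,y_r$ is $0$, put $x_0=\infty$ and take new coordinates $x_j$ of color $1$ and $z_j$ of color $3$, subject to
$$x_{j-1}\,y_j\,z_j=1,\qquad x_j\cdot0\cdot z_j=1\qquad(1\leq j\leq r).$$
The second equation says that $x_j=\infty$ or $z_j=\infty$. Fix $y$. Let $G_j$ be the set of solutions $(z_1,x_1,\dots,z_j,x_j)$ of the first $j$ pairs of equations, and let $F_j\subset G_j$ be given by $x_j=0$. Thus $G_0$ is a point and $F_0$ is empty. Each fiber of $G_j\to G_{j-1}$ is a point, a projective line, or two projective lines meeting once. So $G_j$ is connected and simply connected. Moreover, $F_j\simeq G_{j-1}$ if $y_j=0$, and $F_j\simeq F_{j-1}$ otherwise. Now replace $x_r$ by the constant $0$. The set of solutions is then connected and simply connected if some $y_j$ is $0$, and it is empty otherwise.

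Use one such system for each non-face of $K$. Use one more for the whole vertex set, with $0$ and $\infty$ interchanged. The resulting trilinear scheme maps onto $Y_K$ with connected and simply connected fibers.
\end{proof}

\section{Components of a toric Hilbert scheme in codimension two}

This section is devoted to the proof of the following theorem.

\begin{theorem}\label{main}
For every trilinear scheme $Y$ there are a simplicial affine toric variety $\X$ and a subtorus $T\subset\T$ of codimension two, defining a positive grading, such that $Y\times\Pr^1$ is isomorphic to an open and closed subscheme of $H_{\X,T}$ disjoint from $H_0$.
\end{theorem}

Add the coordinates and equations of Example \ref{core} to those of $Y$. Replace each constant $0$ or $\infty$ in position $j$ by the coordinate $z_j^0$ or $z_j^\infty$. We get a trilinear scheme $W\subset(\Pr^1)^V$ without constants. Its equations are indexed by a nonempty set $\C$ of triples $C\subset V$, each having one element of every color. The scheme $Y$ is the fiber of $W\to Y_*$ over $y_*$, so it is open and closed in $W$.

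We first attach a system of affine functions on the plane to these data. Put $\K=\{o\}\sqcup\C\sqcup V$, where $o$ is a new symbol, and let
$$p_1=(1,1),\qquad p_2=(2,1),\qquad p_3=(4,2).$$
For $\kappa\in\K$ define $f_\kappa=g_\kappa x+a_\kappa y+e_\kappa$ by the following table.
$$
\begin{array}{c|c|ccc}
\kappa & f_\kappa & f_\kappa(p_1) & f_\kappa(p_2) & f_\kappa(p_3)\\ \hline
\kappa=o & -3x+7y-1 & 3&0&1\\
\kappa\in V_2 & -4x+9y-2 & 3&-1&0\\ \hline
\kappa\in\C & x-3y+2 & 0&1&0\\
\kappa\in V_1 & 4x-11y+6 & -1&3&0\\
\kappa\in V_3 & x-4y+3 & 0&1&-1
\end{array}
$$
The coefficients form three vectors $g,a,e\in\Z^\K$. Call $\kappa$ {\it lower} if $a_\kappa>0$ and {\it upper} if $a_\kappa<0$. A subset of $\K$ is {\it mixed} if it has elements of both kinds.

\begin{lemma}\label{plane}
For $b$ lower, $c$ upper and $s\in\Z$, put
$$\Delta_{bc}(s)=\{(x,y)\in\Z^2\ ;\ x\geq0,\ g_\kappa x+a_\kappa y+se_\kappa\geq0\ \mbox{ for }\kappa=b,c\}.$$
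This set is empty for $s<0$, equals $\{0\}$ for $s=0$, is contained in $\{p_1,p_2,p_3\}$ for $s=1$, and contains $(0,\lfloor s/2\rfloor)$ for $s\geq2$.
\end{lemma}

\begin{proof}
The line $f_b=0$ has a greater slope than the line $f_c=0$. On the axis $x=0$ they cut out an interval containing $[1/3,1/2]$. This gives the assertions for $s\neq1$. A point of $\Delta_{bc}(1)$ satisfies
$$\frac{3x+1}7\leq y\leq\max\Big(\frac{x+2}3,\ \frac{4x+6}{11},\ \frac{x+3}4\Big).$$
Hence $x\leq6$. For $x=0,\dots,6$ the intervals for $y$ are
$$[\tfrac17,\tfrac34],\ \ [\tfrac47,1],\ \ [1,\tfrac43],\ \ [\tfrac{10}7,\tfrac53],\ \ [\tfrac{13}7,2],\ \ [\tfrac{16}7,\tfrac{26}{11}],\ \ [\tfrac{19}7,\tfrac{30}{11}],$$
and they give only the points $p_1,p_2,p_3$.
\end{proof}

\begin{definition}
A mixed three-element subset of $\K$ is {\it forbidden} unless it has the form $\{o,C,i\}$ with $i\in C\in\C$, or the form $\{i,C,C'\}$ with $i\in V_2$ and $C,C'\in\C$. A subset $S\subset\K$ is {\it admissible} if it is mixed and contains no forbidden triple. We put $P(S)=\{p_j\ ;\ S\cap V_j=\emptyset\}$.
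\end{definition}

There are three types of admissible sets.
\begin{itemize}
\item[(a)] The sets $\{o,C\}$ with $C\in\C$. Here $P(S)$ has three points.
\item[(b)] The sets containing exactly one $i\in V$. They are $\{o,i\}$ with $i\in V_1\cup V_3$; $\{o,C,i\}$ with $i\in C$; and $\{i\}\cup\C'$ with $i\in V_2$ and $\emptyset\neq\C'\subset\C$. Here $P(S)$ has two points.
\item[(c)] The mixed pairs contained in $V$. Here $P(S)$ has one point.
\end{itemize}
For fixed $i$, the sets of type (b) containing $i$ are connected by inclusions. The only other proper inclusions between admissible sets are $\{o,C\}\subset\{o,C,i\}$.

We now define $\X$ and $T$. Let $Q$ be a positive common multiple of the numbers $a_be_c-a_ce_b$, for $b$ lower and $c$ upper. These numbers are $11,12,17,19,31,32$. To the forbidden triples $\theta$ assign distinct primes $q_\theta>11$ not dividing $Q$. For each $\theta$ choose a linear form $\psi_\theta:\Z^\K\to\Z/q_\theta$ such that
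$$\psi_\theta(a)=0,\qquad\psi_\theta(e)\neq0,$$
and whose nonzero coefficients are exactly those indexed by $\theta$. Such a form exists. Indeed, modulo $q_\theta$ the restrictions of $a$ and $e$ to $\theta$ are independent and $a$ has no zero entry, so we have only to avoid four lines in the plane of forms on $\Z^\theta$ that vanish at $a$. Put
$$M=\{\gamma\in\Z a+\Z e+Q^2\Z^\K\ ;\ \psi_\theta(\gamma)=0\ \mbox{ for all }\theta\}.$$
This subgroup has finite index in $\Z^\K$ and contains the primitive vector $a$. Let
$$\Chi(\T)=\Z\oplus M,\qquad \Chi(T)=M/\Z a,\qquad \pi(x,\gamma)=\gamma+\Z a.$$
Consider the linear forms $x$ and $u_\kappa(x,\gamma)=g_\kappa x+\gamma_\kappa$ on $\Chi(\T)$, and put
$$\Omega=\{\nu\in\Chi(\T)\ ;\ x(\nu)\geq0,\ u_\kappa(\nu)\geq0\ \mbox{ for all }\kappa\in\K\}.$$
These forms are independent, so $\X=\Sp k[\Omega]$ is simplicial, and $T$ has codimension two. The map $(x,y)\mapsto(x,\gamma+ya)$ identifies the fiber of $\gamma+\Z a$ with
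$$\{(x,y)\in\Z^2\ ;\ x\geq0,\ xg+ya+\gamma\geq0\}.$$
By Lemma \ref{plane} the fiber of $0$ is $\{0\}$. As $\cone(\Omega)$ is strictly convex, the grading is positive.

Let $\Omega'\subset\Omega$ be the facet $x=0$, and let $\X'=\Sp k[\Omega']$. The torus $T$ has codimension one in the big torus of $\X'$. So $H_{\X',T}\simeq\Pr^1$ by Theorem \ref{one}. We call the degrees in $\pi(\Omega')$ {\it ordinary}, and the other elements of $\Sigma$ {\it gaps}.

Let $b$ be lower and $c$ upper. Cramer's rule shows that each $\chi\in\Chi(T)$ has a unique representative of the form
$$se+Q\tau,\qquad s\in\Z,\quad\tau\in\Z^\K,\quad\tau_b=\tau_c=0.\leqno(*)$$
We write $s=s_{bc}(\chi)$. The function $s_{bc}$ is additive. For $\tau\in\N^\K$ put $S(\tau)=\{\kappa\ ;\ \tau_\kappa=0\}$.

\begin{lemma}\label{gaps}
$(1)$ If $\chi\in\Sigma$, then $s_{bc}(\chi)\geq0$. If moreover $s_{bc}(\chi)=0$, the fiber of $\chi$ is a single element, on which $x$, $u_b$ and $u_c$ vanish.

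$(2)$ A degree $\chi\in\Sigma$ is a gap if and only if $s_{bc}(\chi)=1$ for some $b,c$.

$(3)$ The gaps correspond bijectively to the vectors $e+Q\tau\in M$ with $\tau\in\N^\K$ and $S(\tau)$ mixed. For such a vector $S(\tau)$ is admissible, and the fiber is $P(S(\tau))$.

$(4)$ If $S\subset\K$ contains no forbidden triple, then $S=S(\tau)$ for some $\tau\in\N^\K$ with $e+Q\tau\in M$.
\end{lemma}

\begin{proof}
With the representative $(*)$, the fiber is contained in $\Delta_{bc}(s)$. So Lemma \ref{plane} gives (1) and shows that $\chi$ is a gap if $s_{bc}(\chi)=1$. For the converse, choose $b$ giving the largest lower bound and $c$ giving the smallest upper bound for $y$ on the axis $x=0$. If $s_{bc}(\chi)\neq1$, then Lemma \ref{plane} provides an integer between these two bounds, and $\chi$ is ordinary. This proves (2).

(3) By (2), a gap has a representative $e+Q\tau$ with $\tau_b=\tau_c=0$. Its fiber consists of the $p_j$ such that $f_\kappa(p_j)+Q\tau_\kappa\geq0$ for all $\kappa$. The fiber is nonempty and $|f_\kappa(p_j)|<Q$. Hence $\tau\geq0$, and the table shows that the fiber is $P(S(\tau))$.

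Conversely, let $e+Q\tau\in M$, where $\tau\geq0$ and $S(\tau)$ is mixed. Then $S(\tau)$ is admissible, since $\psi_\theta(e)\neq0$ for all $\theta$. The fiber is the nonempty set $P(S(\tau))$, so we get a gap. If $\tau'$ gives the same gap, then $Q(\tau'-\tau)=ja$ for some $j\in\Z$. A lower element of $S(\tau)$ shows that $j\geq0$, and an upper one shows that $j\leq0$.

(4) We need $\tau$ that vanishes on $S$, is positive elsewhere, is divisible by $Q$, and satisfies $\psi_\theta(e+Q\tau)=0$ for all $\theta$. Each $\psi_\theta$ involves a coordinate outside $S$. So $\tau$ exists by the Chinese remainder theorem.
\end{proof}

\begin{proposition}\label{retract}
There are a morphism $\rho:H_{\X,T}\to W$ and a closed embedding $\sigma:W\times\Pr^1\to H_{\X,T}$ such that $\rho\circ\sigma$ is the projection to $W$. An $R$-point $E$ of $H_{\X,T}$ lies in the image of $\sigma$ if and only if $t^\nu=0$ in $E$ for all $\nu$ of ordinary degree with $x(\nu)>0$.
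\end{proposition}

\begin{proof}
Let $E$ be an $R$-point of $H_{\X,T}$. Its graded piece in the gap $e+Q\tau$ is an $R$-point $\xi^\tau$ of the projective space whose coordinates are indexed by $P(S(\tau))$. Suppose that two gaps satisfy $\tau\leq\tau'$. Adding $(0,Q(\tau'-\tau))\in\Omega$ takes the element $p_j$ of the first fiber to the element $p_j$ of the second. Therefore
$$\mbox{the restriction of $\xi^{\tau'}$ to $P(S(\tau))$ is a multiple of $\xi^\tau$.}\leqno(**)$$
The factor may be zero, but if the two fibers coincide, then $\xi^\tau=\xi^{\tau'}$. We may add large multiples of the index of $M$ to the nonzero entries of $\tau'$ without changing $\xi^{\tau'}$. Hence $(**)$ holds whenever $S(\tau')\subset S(\tau)$, and $\xi^\tau$ depends only on $S(\tau)$.

By Lemma \ref{gaps}(4) all admissible sets occur. The sets of type (b) containing $i\in V$ all give the same point $z_i\in\Pr^1$. We write it as $(\xi_2:\xi_3)$, $(\xi_3:\xi_1)$ or $(\xi_1:\xi_2)$ according as $i$ has color $1$, $2$ or $3$. The set $\{o,C\}$ gives a point $\xi^C\in\Pr^2$. The conditions $(**)$ for $\{o,C\}\subset\{o,C,i\}$ are the equations of Lemma \ref{pezzo}. So the collections $(\xi^\tau)$ satisfying $(**)$ are exactly the $R$-points $(z_i)$ of $W$. This defines $\rho$.

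Conversely, take such a collection and an $R$-point $E'$ of $H_{\X',T}\simeq\Pr^1$. We define submodules $I_\chi\subset R\otimes k[\Omega]_\chi$ with invertible quotients. For a gap, $I_\chi$ is the kernel of $\xi^\tau$. For an ordinary degree, it is the kernel in degree $\chi$ of the homomorphism of algebras
$$R\otimes k[\Omega]\longrightarrow R\otimes k[\Omega']\longrightarrow E',$$
where the first arrow kills the monomials with $x>0$. We must check that $t^\nu I_\chi\subset I_{\chi'}$, where $\chi'=\chi+\pi(\nu)$.

Suppose that $\chi'$ is ordinary. The inclusion is clear if $\chi$ is ordinary. It also holds if $\chi$ is a gap, because then every monomial of degree $\chi$ has $x>0$.

Suppose that $\chi'$ is the gap $e+Q\tau'$, and choose a lower $b$ and an upper $c$ in $S(\tau')$. Then $s_{bc}(\chi)+s_{bc}(\pi(\nu))=1$. If $s_{bc}(\chi)=0$, then $I_\chi=0$ by Lemma \ref{gaps}(1). Otherwise $\chi$ is a gap $e+Q\tau$ with $\tau_b=\tau_c=0$, and $\nu=(0,\gamma)$ with $\gamma\geq0$ and $\gamma_b=0$. The vectors $e+Q\tau+\gamma$ and $e+Q\tau'$ are congruent modulo $a$ and agree at $b$, so they are equal. The required inclusion is now $(**)$.

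This defines $\sigma$. It is a proper monomorphism, hence a closed embedding. The points of its image satisfy the stated vanishing. If $E$ satisfies it, then the sum of the $E_\chi$ over the ordinary degrees is an $R$-point $E'$ of $H_{\X',T}$, and $E=\sigma(\rho(E),E')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The subscheme $\sigma(Y\times\Pr^1)$ is closed. Let $R$ be the local ring of $H_{\X,T}$ at a closed point of it, and let $E$ be the corresponding $R$-point. Then $\rho(E)$ lies in $Y$, because $Y$ is open in $W$. We shall show that $t^\nu=0$ in $E$ whenever $\nu$ has ordinary degree and $x(\nu)>0$. By Proposition \ref{retract}, this implies that $\sigma(Y\times\Pr^1)$ is an open subscheme. It contains no general point of $H_0$, so it is then disjoint from $H_0$.

Choose $C_0\in\C$ containing the index $i\in V_3$ of the coordinate $z_3^0$. Take a gap with $S(\tau)=\{o,C_0,i\}$, and let $\nu_0$ be the element $p_1$ of its fiber. On $Y$ we have $(\xi_1:\xi_2)=z_3^0=0$. Thus
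$$t^{\nu_0}=0,\qquad x(\nu_0)=1,\qquad u_o(\nu_0)=3,\qquad u_{C_0}(\nu_0)=0.$$

Apply Theorem \ref{one} to $\X'$ over the residue field, with the fibers of $\Omega'$ ordered by $(0,a)$. At least one of the following two cases holds.
\begin{itemize}
\item[(i)] All lowest monomials of $\Omega'$ are generators. We then let $\K_0$ be the set of lower indices, $\kappa_0=o$ and $v=(1,0)$.
\item[(ii)] All highest monomials of $\Omega'$ are generators. We then let $\K_0$ be the set of upper indices, $\kappa_0=C_0$ and $v=(1,a)$.
\end{itemize}
In either case $v\in\ker\pi$. The lowest, respectively highest, elements of $\Omega'$ are those $\mu$ with $u_\kappa(\mu)<|a_\kappa|$ for some $\kappa\in\K_0$. For $\kappa\in\K_0$ put $d_\kappa=-u_\kappa(v)$. Its values are as follows.
$$
\begin{array}{c|cc|ccc}
\kappa & o & V_2 & \C & V_1 & V_3\\ \hline
d_\kappa & 3&4&2&7&3\\
|a_\kappa| & 7&9&3&11&4
\end{array}
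$$
Fix $h_\kappa\in\Omega'$ on which $u_\kappa$ vanishes and all other $u_{\kappa'}$ are positive, and put
$$N_\kappa=\{\mu\in\Omega'\ ;\ u_\kappa(\mu)<|a_\kappa|,\ \mu+v\in\Omega\}.$$
For $\mu\in N_\kappa$ define $\lambda(\mu)\in R$ by $t^{\mu+v}=\lambda(\mu)t^\mu$. Below, $n$ denotes a large integer.

{\it The function $\lambda$ is constant on $N_\kappa$.} Let $\mu,\mu'\in N_\kappa$ with $u_\kappa(\mu)\leq u_\kappa(\mu')$. Both divide $\mu''=\mu'+nh_\kappa\in N_\kappa$. Multiplying the defining relations by $t^{\mu''-\mu}$ and $t^{\mu''-\mu'}$ gives $\lambda(\mu)=\lambda(\mu'')=\lambda(\mu')$.

{\it It vanishes on $N_{\kappa_0}$.} For $\mu=\nu_0-v+nh_{\kappa_0}$, the value $u_{\kappa_0}(\mu)$ is $6$ in case (i) and $2$ in case (ii). So $\mu\in N_{\kappa_0}$. Since $\nu_0$ divides $\mu+v$, we have $\lambda(\mu)=0$.

{\it It vanishes on every $N_\kappa$.} It suffices to see that $N_\kappa$ meets $N_{\kappa_0}$. For this we need $\gamma\in M$ with $d_\iota\leq\gamma_\iota<|a_\iota|$ for $\iota=\kappa,\kappa_0$, since the other entries of $\gamma$ can then be made large. By Lemma \ref{gaps}(4), some $e'\in M$ agrees with $e$ at $\kappa$ and $\kappa_0$. In case (i) take $\gamma=e'+a$, whose relevant entries are $6$ at $o$ and $7$ on $V_2$. In case (ii) with $\kappa\in\C\cup V_3$ take $\gamma=e'$, with entries $2$ on $\C$ and $3$ on $V_3$. In case (ii) with $\kappa\in V_1$ take $\gamma=-2e'-2a$, with entries $2$ at $\kappa_0$ and $10$ at $\kappa$.

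The numbers $a_\kappa$ and $e_\kappa$ are coprime, so some combination of $a$ and $e'$ has the entry $d_\kappa$ at $\kappa$. Hence there is $\mu\in N_\kappa$ with $u_\kappa(\mu)=d_\kappa$. The element $\nu_\kappa=\mu+v$ of $\Omega$ satisfies
$$t^{\nu_\kappa}=0,\qquad x(\nu_\kappa)=1,\qquad u_\kappa(\nu_\kappa)=0.$$

Finally, let $\nu$ have ordinary degree and $x(\nu)>0$. There are $\mu\in\Omega'$ of the same degree and $\kappa\in\K_0$ with $u_\kappa(\mu)<|a_\kappa|$. Write $t^\nu=ct^\mu$ with $c\in R$. Since $\nu_\kappa$ divides $\nu+nh_\kappa$, we get $ct^{\mu+nh_\kappa}=0$. But $t^{\mu+nh_\kappa}$ is a generator, so $c=0$.
\end{proof}

\begin{corollary}\label{murphy}
Among the schemes $H_{\X,T}$ with $\X$ simplicial and $\dim\T/T=2$, there are

$(1)$ schemes with arbitrarily many connected components;

$(2)$ for every binomial scheme $Z$, a scheme containing $Z\times\G^2\times\Pr^1$ as an open subscheme;

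$(3)$ for $k=\mathbb C$ and every finitely presented group, a scheme having a connected component with this fundamental group.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the powers of $Y_*$ and to the schemes of Proposition \ref{univ}.
\end{proof}

\begin{remark}
Every toric Hilbert scheme is cut out in a product of projective spaces by differences of monomials, namely by the $2\times2$ minors expressing that the graded pieces form an ideal (see \cite[Sections 3 and 5]{HS}). So it is covered by binomial schemes. Thus statement (2) realizes in codimension two, up to a smooth factor, all singularities of toric Hilbert schemes of all codimensions.
\end{remark}

\begin{remark}
The forms $x$ and $u_\kappa$ embed $L=\ker\pi$ in $\Z^{n}$, where $n=|\K|+1$. By \cite[Theorem 1.1]{MT2}, the toric Hilbert scheme of the polynomial ring in $n$ variables graded by $\Z^n/L$ is smooth and irreducible. Our $H_{\X,T}$ is defined by the same conditions, imposed only in the degrees from the subgroup $\Chi(T)\subset\Z^n/L$ of finite index. So all the phenomena above are produced by passing to a Veronese subring.
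\end{remark}

\begin{example}
Let $Y$ be a point. Then $W=Y_*$ and $|\K|=13$. We obtain a quotient $\X=\A^{14}/G$ whose toric Hilbert scheme has a connected component isomorphic to $\Pr^1$, while $H_0$ is a surface.
\end{example}

\section{Threefolds and the toric Chow morphism}

By Theorem \ref{one}, a disconnected toric Hilbert scheme requires $\dim\X\geq3$. This bound is attained.

\begin{theorem}\label{three}
For every $r$ there are a normal affine toric threefold $\X$ and a one-dimensional subtorus $T$, defining a positive grading, such that $H_{\X,T}$ has more than $r$ connected components.
\end{theorem}

\begin{proof}
We grade $\Z^3$ by the last coordinate. Let $\Pi$ be a lattice polygon in the plane of degree one that has $r+4$ pairwise disjoint edges
$$D_2,\ D_3,\ D_5,\ D_6^1,\dots,D_6^r,\ D_8.$$
For each edge $D$ of $\Pi$, let $h_D$ be the primitive integral linear form that vanishes on $D$ and is nonpositive on $\Pi$. Replace $\Pi$ by a large dilate. For each chosen edge $D$, with lower index $q$, we can then find $w\in\Z^3$ of degree $q$ such that
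$$h_D(w)=1,\qquad h_{D'}(w)\leq0\ \mbox{ for all edges }D'\neq D.$$
Indeed, take $w$ within a bounded distance of $q$ times the midpoint of $D$. The values $h_{D'}(w)$ then tend to $-\infty$ as $\Pi$ is dilated. Denote these vectors by $w_2,w_3,w_5,w_6^i,w_8$. Let $p$ be the first lattice point on the line of $D_8$ beyond one of its endpoints. The values $h_{D'}(p)$ stay bounded above, so we may also assume that $h_{D'}(w_8+7p)\leq0$ for $D'\neq D_8$.

Attach to $\cone(\Pi)$ the cone $\cone(D_8,w_8,w_8+7p)$ and, for the other chosen edges, the cones $\cone(D,w)$. The union is convex, because it lies on one side of each plane $h_{D'}=0$ where $D'$ is adjacent to a chosen edge. Let $\Omega$ be its monoid of lattice points and $\X=\Sp k[\Omega]$. Then $\Sigma=\N$. We use three facts.
\begin{itemize}
\item[(a)] Every lattice point of $\cone(\Pi)$ is a sum of lattice points of $\Pi$, since $\Pi$ has a unimodular triangulation.
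\item[(b)] Any other element of $\Omega$ of degree at most $7$ is the sum of a positive multiple of one of $w_2,w_3,w_5,w_6^i$ and of some lattice points of the corresponding edge. Here we use that $8h_{D_8}\leq\deg$ on $\Omega$.
\item[(c)] The cone spanned by $w_8$ and $w_8+7p$ is a facet, since its plane does not meet $D_8$. Its lattice points are the $lw_8+jp$ with $0\leq j\leq7l$. Their degrees are $0$ and all integers $\geq8$.
\end{itemize}

Let $Z_i\subset H_{\X,T}$ be the closed subscheme on which the following monomials vanish: those of degree $1$ not on $D_6^i$, and those of degree $2$ other than $t^{w_2}$. The $Z_i$ are pairwise disjoint, and none of them contains a general point of $H_0$. It suffices to prove that they are nonempty and open.

Choose a lattice point $\mu\in D_6^i$. By (b), the set
$$\{0,\ \mu,\ w_2,\ w_3,\ 2w_2,\ w_5,\ w_6^i,\ w_6^i+\mu\}$$
is closed under taking divisors. It has one element in each degree from $0$ to $7$. Let $I$ be spanned by the other monomials of degree at most $7$, by the monomials of degree at least $8$ off the facet (c), and by the differences of monomials of equal degree on this facet. No monomial of degree $1,\dots,7$ is on the facet, so $I$ is an ideal. It defines a point of $Z_i$.

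Now consider any closed point of $Z_i$. By (a) and (b), the only monomial of degree $4$ that can be nonzero there is $t^{2w_2}$. In degree $7$ the only candidates are the $t^{w_6^i+\mu}$ with $\mu\in D_6^i$. So over the local ring $R$ of $H_{\X,T}$ at this point, the monomials $t^\mu$, $t^{w_2}$, $t^{2w_2}$ and $t^{w_6^i+\mu}$ are generators for some $\mu\in D_6^i$. For each monomial $t^\nu$ in the definition of $Z_i$, write $t^\nu=c_\nu t^\mu$ or $t^\nu=c_\nu t^{w_2}$, according to its degree. The $c_\nu$ generate the ideal $J\subset R$ of $Z_i$.

By (a), a monomial of degree at least $4$ in $\cone(\Pi)$ lies in $J^2E$, where $E$ is the universal algebra over $R$. If $\deg\nu=1$, then $\nu+w_6^i\in\cone(\Pi)$, and so $c_\nu\in J^2$. If $\deg\nu=2$ and $h_{D_2}(\nu)<0$, then $\nu+w_2\in\cone(\Pi)$, and again $c_\nu\in J^2$. In the remaining case $\nu$ is a sum of two lattice points of $D_2$, which are not on $D_6^i$, so $c_\nu\in J^2$ as well. Hence $J=J^2$, and $J=0$ by Nakayama's lemma. Thus $Z_i$ is open.
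\end{proof}

For these threefolds the inverse limit of the GIT quotients is the normal toric surface $\PP k[\X]$. Let $\phi_\X:H_{\X,T}\to\PP k[\X]$ be the toric Chow morphism (\cite[Section 5]{HS}, \cite[Theorem 5.4]{Ch}).

\begin{corollary}
For the threefold of Theorem \ref{three}, some fiber of $\phi_\X$ has more than $r$ connected components.
\end{corollary}

\begin{proof}
The value of $\phi_\X$ on an ideal depends only on its graded pieces of large, sufficiently divisible degree. The points of $Z_1,\dots,Z_r$ constructed above agree in all degrees $\geq8$, so they lie in one fiber. This fiber also meets $H_0$, because $\phi_\X$ is proper and birational on $H_0$.
\end{proof}

\end{document}
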